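\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The limits of weak confinement: number variance and the moment problem for log-gases with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weakly confined invariant ensembles were proposed as a route from Wigner--Dyson to Poisson statistics. We prove that this route always stops halfway. For every weight on the real line and every inverse temperature $\beta>0$, the unfolded number variance, averaged over the spectrum, is at most $L/2+O(\log L)$, and the constant $1/2$ is sharp. The proof rests on a covariance inequality which also gives logarithmic variance bounds and Gaussian bounds on gap probabilities, with no regularity assumption. For every fixed weight without atoms, we show that the particle density stays locally bounded exactly when the moment problem is indeterminate in $L^\beta$. Finally, we determine the crossover that does take place in the unitary Freud ensemble as its exponent tends to zero.
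\end{abstract}
\tableofcontents

\section{Introduction}

Let $\beta>0$, and let $\mu$ be a measure on $\R$ with at least $n$ points in its support and with $\int(1+|x|)^{\beta(n-1)}d\mu<\infty$. The log-gas with weight $\mu$ is the probability distribution
\begin{equation}\label{gas}
\frac1{Z_n}\prod_{1\le j<k\le n}|x_j-x_k|^\beta\prod_{j=1}^n d\mu(x_j).
\end{equation}
For $\beta=1,2,4$ it describes the eigenvalues of the orthogonal, unitary and symplectic invariant ensembles. The Freud ensemble has $d\mu=e^{-|x|^\alpha}dx$, $\alpha>0$. (A factor $n$ in the exponent can be removed by a dilation.) We write $\N(I)$ for the number of particles in $I$, and set
\[
\rho(I)=\E\N(I),\qquad S(f)=\sum_{j=1}^nf(x_j),\qquad b=1+1/\beta .
\]
Intervals are of the form $(u,v]$ whenever the distinction matters.

Claeys, Krasovsky and Minakov \cite{CKM} studied the Freud ensemble for $\beta=2$. They showed that the local limit at the origin is the sine process for $\alpha\ge1$. For $\alpha<1$ it is a different process, which appears without any rescaling of \eqref{gas}, and they computed its large gap asymptotics. They also pointed out that $\alpha=1$ is the threshold for determinacy of the moment problem.

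The interest in such weak confinement comes from the search for an invariant ensemble which interpolates between Wigner--Dyson and Poisson statistics, as the levels of a disordered system do at the Anderson transition. Muttalib, Chen, Ismail and Nicopoulos \cite{MCIN} proposed potentials growing like $\log^2|x|$ for this purpose. Canali, Wallin and Kravtsov \cite{CWK} studied the Freud weights with small $\alpha$ numerically, and a transition to Poisson statistics is the motivation given in \cite{CKM}. On the other hand, calculations for particular potentials \cite{CK,BBP,KM} revealed strong correlations between $x$ and $-x$, and a limiting number variance $L/2$ in place of the Poisson value $L$.

Two questions arise. Can any choice of weights make the spectrum Poissonian? Is the moment problem the true cause of the transition at $\alpha=1$? We answer both, for all $\beta>0$ and without regularity assumptions on the weight.

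\begin{theorem}\label{thm:half}
There is an absolute constant $C$ such that the following holds for all $\beta$, $n$ and $\mu$. Let $a_0<a_1<\dots<a_M$, let $d=\max_j(a_j-a_{j-1})$, and let $m=\rho((a_0-d,a_M+d])$. Then
\begin{equation}\label{half}
\sum_{j=1}^M\Var\N((a_{j-1},a_j])\le\frac m2+CbM\log\Big(2+\frac mM\Big).
\end{equation}
\end{theorem}

If $\mu$ has no atoms, the unfolded particles $\rho((-\infty,x_j])$ have density one on $[0,n]$. Let $\widehat\N$ be their counting measure, and define the number variance
\[
\Sigma^2(L)=\frac1n\int_0^{n-L}\Var\widehat\N((u,u+L])\,du .
\]

\begin{corollary}\label{cor:half}
For all $\beta$, $n$, all weights without atoms and all $0<L\le n$,
\begin{equation}\label{sigma}
\Sigma^2(L)\le\frac L2+Cb\log(2+L).
\end{equation}
In particular, let the weight depend on $n$ in any way, with $\beta$ fixed. Then the unfolded process, seen from a uniform point of $[0,n]$, has no subsequence converging to a Poisson process.
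\end{corollary}

\begin{remark}
In physical terms, the level compressibility $\lim_L\Sigma^2(L)/L$ of a log-gas never exceeds $1/2$. Theorem \ref{thm:freud} shows that this value is attained for every $\beta$. The dependence on $b$ cannot be dropped, since Poisson statistics do appear as $\beta\to0$. Nor can the averaging. If the Freud weight is multiplied by a small $\eps$ on $(0,\infty)$, the proof of Theorem \ref{thm:freud}(a) shows that the positive particles become nearly Poissonian, but they form a fraction $\eps/(1+\eps)$ of the spectrum.
\end{remark}

The main input is a bound on the response of the gas to a smooth change of its potential. For $\operatorname{Im}z>0$ put
\[
p_z(x)=\frac{\operatorname{Im}z}{\pi|x-z|^2},\qquad [f]_z=\operatorname*{ess\,sup}_{x\in\R}\frac{|f'(x)|}{p_z(x)}.
\]

\begin{theorem}\label{thm:cov}
Let $f$ be a real Lipschitz function with $[f]_z<\infty$ and $f(-\infty)=f(+\infty)$. For all $\beta$, $n$, $\mu$ and every interval $I$,
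\begin{equation}\label{cov}
|\Cov(S(f),\N(I))|\le b\,[f]_z,\qquad \log\E e^{S(f)-\E S(f)}\le\frac b2\,[f]_z^2 .
\end{equation}
\end{theorem}

For a bounded interval $I$ and $K\ge1$, let $I_K$ be the union of the two subintervals of length $e^{-K}|I|$ at the ends of $I$.

\begin{corollary}\label{cor:log}
With an absolute constant $C$, for all $\beta$, $n$ and $\mu$,
\begin{equation}\label{log}
\Var\N(I)\le CbK+3\rho(I_K),\qquad
\PP(\N(I)=0)\le\exp\Big(-\frac{\rho(I\setminus I_1)^2}{Cb}\Big).
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:log2}
Let $\mu$ be fixed, with a bounded density and $\log\int(1+|x|)^kd\mu=o(k^2)$ as $k\to\infty$. Then $\sup_I\Var\N(I)=o(n)$, the supremum being over all intervals.
\end{corollary}

The moment condition holds for $e^{-V}dx$ whenever $V(x)/\log^2|x|\to\infty$. Thus a variance of order $n$ requires confinement as weak as that of \cite{MCIN}.

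\begin{remark}
If the mean density near the ends of $I$ exceeds its average by at most a power of $L=\rho(I)$, then \eqref{log} gives $\Var\N(I)=O(\log L)$, the true order for the classical ensembles. The gap bound has the order found in \cite{CKM}. For general $\beta$, fluctuation bounds of optimal order were known for the classical ensembles and their limits \cite{NV,BSZ}, for regular potentials \cite{Jo,BMP,Pe}, and for Freud weights with $\alpha\ge2$ \cite{DMP}. For $\beta=2$, bounds for general weights follow from the determinantal structure \cite{BD}.
\end{remark}

We turn to the second question. Let $\mu$ have all moments finite, and put
\[
M_\mu(z)=\sup\Big\{|Q(z)|^\beta:\ Q\text{ a polynomial},\ \int|Q|^\beta d\mu\le1\Big\}.
\]
We call $\mu$ \emph{$\beta$-indeterminate} if $M_\mu(i)<\infty$, and \emph{$\beta$-determinate} otherwise. For $\beta=2$ this is the classical criterion for indeterminacy of the Hamburger moment problem \cite[Chapter 2]{Ak}.

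\begin{theorem}\label{thm:moment}
Fix $\beta>0$ and a nonzero measure $\mu$ without atoms and with all moments finite.
\begin{itemize}
\item[(a)] If $\mu$ is $\beta$-indeterminate, then on each bounded set the density $d\rho/d\mu$ lies between two positive constants independent of $n$.
\item[(b)] If $\mu$ is $\beta$-determinate, then $\N(I)\to\infty$ in probability as $n\to\infty$, for every interval with $\mu(I)>0$.
\end{itemize}
For every $\beta$, the Freud weight is $\beta$-indeterminate if and only if $\alpha<1$.
\end{theorem}

\begin{remark}
In case (a) the unscaled processes are tight, so the local statistics see the whole shape of the weight. In case (b) one must zoom in at every point of the support. For $\beta=2$ the dichotomy follows from classical results, and sine universality in the determinate case was proved under a local condition in \cite{ELS}. For $\beta\ne2$ we prove neither uniqueness of the limit in (a) nor universality in (b).
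\end{remark}

Our last result describes what happens to the Freud ensemble in place of a transition to Poisson statistics. For $\beta=2$ we allow $n=\infty$, meaning the determinantal process of the projection onto the closed span of the functions $x^je^{-|x|^\alpha/2}$. Up to a dilation this is the process of \cite{CKM}. Define
\[
\Xi_0=\{\epsilon_k(k-1+U_k)/2:\ k\ge1\},
\]
where the fair signs $\epsilon_k$ and the uniform variables $U_k\in[0,1]$ are all independent. For $\sigma>0$ let $\Xi_\sigma$ be the determinantal process on $\R\times\{\pm1\}$ of the projection onto the closed span of
\[
\phi_j(s,\epsilon)=\epsilon^j(4\pi\sigma)^{-1/4}e^{-(s-j)^2/2\sigma},\qquad j\in\Z .
\]

\begin{theorem}\label{thm:freud}
Let $d\mu=e^{-|x|^\alpha}dx$ and let $\alpha\to0$.
\begin{itemize}
\item[(a)] For fixed $\beta$ and $n$, the unfolded particles, shifted by $-n/2$, converge in law to the points of $\Xi_0$ with $k\le n$. Hence $\liminf\Sigma^2(L)\ge(1-2L/n)(L-1)/2$ for $1\le L\le n/2$. If $\beta=2$ and $n\to\infty$ at any rate, or $n=\infty$, they converge locally to $\Xi_0$.
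\item[(b)] Let $\beta=2$, and let $k$ be integers with $k\alpha\to\sigma\in(0,\infty)$ and $n-k\to\infty$ (or $n=\infty$). Then the points $(\frac\alpha2|x_j|^\alpha-k-\frac12,\ \sgn x_j)$ converge locally in law to $\Xi_\sigma$. The number of points of $\Xi_\sigma$ in $(0,2L]\times\{1\}$ has mean $L+O(1)$ and variance $\chi(\sigma)L+O(1)$, where
\[
\chi(\sigma)=\frac1{4\pi}\int_0^{2\pi}\Big(1-\frac{\vartheta_2(\theta)^2}{\vartheta_3(\theta)^2}\Big)d\theta ,
\]
and $\vartheta_2$, $\vartheta_3$ are the sums of $e^{-j^2/4\sigma+ij\theta}$ over odd and even $j$, respectively. One has $0<\chi<\frac12$, $\chi(0+)=\frac12$ and $\chi(\infty)=0$.
\end{itemize}
\end{theorem}

The limit in (a) agrees with the predictions of \cite{BBP,KM}. The functions $\phi_j$ are the weighted monomials of a $\log^2$ potential. So (b) says that the critical statistics of \cite{MCIN,CK} occur inside the Freud process, at a distance of order $1/\alpha$ particles from the origin.

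\medskip
The proofs go as follows. In Section \ref{s:height} we encode the gas by its counting function. This is a ferromagnetic height model with inverse square couplings, as in \cite{KH}, and the weight does not affect its correlation inequalities. In Section \ref{s:cov} we observe that there is enough room in these inequalities to pin the average height, which gives Theorem \ref{thm:cov}. In Section \ref{s:mon} we explore the gas adaptively from both ends and obtain a Poisson bound for monotone statistics. In Section \ref{s:half} we cut the line into a few short pieces and annuli. The number of particles in an annulus is nearly deterministic, and only its division between the two sides fluctuates. This produces the factor $1/2$. Sections \ref{s:moment} and \ref{s:freud} contain the proofs of the last two theorems.

\section{Height functions and correlation inequalities}\label{s:height}

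It suffices to prove \eqref{half}, \eqref{cov} and \eqref{log} for finitely supported weights. Indeed, each of them involves a finite partition of $\R$ into intervals. On each of these, approximate $(1+|x|)^{\beta(n-1)}\mu$ weakly by finitely supported measures carried by its interior. The function $\prod_{j<k}|x_j-x_k|\prod_j(1+|x_j|)^{1-n}$ is bounded and continuous. Therefore the joint law of the counts of these intervals and of $S(f)$, for $f$ bounded and continuous, converges. In Sections \ref{s:height}--\ref{s:half} we thus assume, unless stated otherwise, that $\mu$ is finitely supported and that endpoints of intervals are not atoms. The letter $C$ denotes absolute constants.

The class of log-gases is closed under three operations:
\begin{itemize}
\item tilting by $e^{S(f)}$, which replaces $\mu$ by $e^f\mu$;
\item conditioning on the particles in a given set, or on a given number of leftmost or rightmost particles, and keeping the others;
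\item applying a real M\"obius map $\varphi$ whose pole is not an atom, since $|\varphi(x)-\varphi(y)|^2=|\varphi'(x)\varphi'(y)|\,|x-y|^2$.
\end{itemize}

A \emph{height function} is a function $h(t)=k+\#\{j:x_j\le t\}$, where $k\in\Z$ and $x_1<\dots<x_n$ are atoms. Let $w(h)=\prod_{j<l}(x_l-x_j)^\beta\prod_j\mu\{x_j\}$. Height functions form a distributive lattice under pointwise maximum and minimum.

\begin{lemma}\label{l:gain}
Let $h,h'$ be height functions and $g=h-h'$. Then
\begin{equation}\label{gain}
\log\frac{w(h\vee h')\,w(h\wedge h')}{w(h)\,w(h')}
=\beta\iint_{\R^2}\frac{g_+(s)g_-(t)}{(t-s)^2}\,ds\,dt
\ \ge\ \pi^2\beta\int g_+p_z\int g_-p_z .
\end{equation}
\end{lemma}

\begin{proof}
Since $h\vee h'+h\wedge h'=h+h'$, the factors $\mu\{x_j\}$ cancel. For $0<y-x<R$, the integral of $(t-s)^{-2}$ over $\{s<x,\ y\le t,\ t-s<R\}$ is $\log R-\log(y-x)-1+(y-x)/R$. Hence
\[
-\sum_{j<l}\log(x_l-x_j)=\lim_{R\to\infty}\bigg[\iint_{0<t-s<R}\binom{\nabla h}2\frac{ds\,dt}{(t-s)^2}-\binom n2(\log R-1)\bigg],
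\]
where $\nabla h=h(t)-h(s)$. The equality in \eqref{gain} now follows from
\begin{align*}
\binom{\nabla h}2+\binom{\nabla h'}2-\binom{\nabla(h\vee h')}2-\binom{\nabla(h\wedge h')}2
&=\frac{(\nabla g)^2-(\nabla|g|)^2}4\\
&=g_+(s)g_-(t)+g_-(s)g_+(t).
\end{align*}
The inequality follows from $|t-s|\operatorname{Im}z\le|s-z||t-z|$.
\end{proof}

We use the four functions theorem \cite{AD}: if nonnegative functions on a finite distributive lattice satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$. It implies the FKG inequality, by which increasing functions are nonnegatively correlated under a log-supermodular measure. Parts (a) and (b) below are classical consequences of total positivity \cite{KR}.

\begin{lemma}\label{l:fkg}
Let $F,G$ be increasing functions of the ordered particles $x_1<\dots<x_n$.
\begin{itemize}
\item[(a)] $\Cov(F,G)\ge0$.
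\item[(b)] If $\mu_1\{s\}\mu_2\{t\}\le\mu_1\{t\}\mu_2\{s\}$ for all $s<t$, then $\E_{\mu_1}F\ge\E_{\mu_2}F$.
\item[(c)] If $I,I'$ are adjacent intervals, then $\Var\N(I\cup I')\le\Var\N(I)+\Var\N(I')$.
\end{itemize}
\end{lemma}

\begin{proof}
The coordinatewise order of the particles is the reverse of the order of their counting functions. By Lemma \ref{l:gain} the Vandermonde factor is log-supermodular, which gives (a). In (b), the two probability functions satisfy $w_1(x)w_2(y)\le w_1(x\vee y)w_2(x\wedge y)$. Assume $F\ge0$ and apply the four functions theorem to $w_1,Fw_2,Fw_1,w_2$. For (c), send the common endpoint to infinity. One count becomes increasing and the other decreasing, so their covariance is at most zero.
\end{proof}

\section{Pinning the average height. Proof of Theorem \ref{thm:cov}}\label{s:cov}

Let $\kappa=\pi^2\beta$ and $\bar h=\int hp_z$. For $a\in\R$ let $\E_a$ denote expectation for the law on height functions proportional to
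\[
w_a(h)=w(h)\,e^{-\kappa(\bar h-a)^2/2}.
\]
In the notation of Lemma \ref{l:gain}, put $q_\pm=\int g_\pm p_z$. The averages of $h\vee h'$ and $h\wedge h'$ are $\bar h+q_-$ and $\bar h'-q_-$, and $\bar h-\bar h'=q_+-q_-$. Hence
\[
(\bar h+q_--a)^2+(\bar h'-q_--a)^2-(\bar h-a)^2-(\bar h'-a)^2=2q_+q_- .
\]
By \eqref{gain}, $w_a$ is still log-supermodular. Apply the FKG inequality on the finite sublattices $\{|h(-\infty)|\le k\}$ and let $k\to\infty$. We obtain $\Cov_a(h(s),h(t))\ge0$.

Set $m_a(t)=\E_ah(t)$. Adding $1$ to $h$ shows that $m_{a+1}=m_a+1$, and differentiation gives
\[
\partial_am_a(t)=\kappa\int\Cov_a(h(s),h(t))\,p_z(s)\,ds\ge0 .
\]
Consequently
\begin{equation}\label{ward}
\int_0^1\!\!\int\Cov_a(h(s),h(t))\,p_z(s)\,ds\,da=\frac1\kappa\qquad\text{for every }t.
\end{equation}

Now give the pair $(h,a)$, with $a\in[0,1]$, the law proportional to $w_a(h)\,da$. The sum $\sum_k\int_0^1e^{-\kappa(y+k-a)^2/2}da=\sqrt{2\pi/\kappa}$ does not depend on $y$, so the jumps of $h$ have the law \eqref{gas}. Since $\sum_ke^{-\kappa(y+k)^2/2}\le1+\sqrt{2\pi/\kappa}$, the density of $a$ is at most $1+\sqrt{\kappa/2\pi}$. Under this joint law,
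\[
c(s,t):=\Cov(h(s),h(t))=\E\Cov_a(h(s),h(t))+\Cov(m_a(s),m_a(t)).
\]
The last term lies in $[0,\frac14]$, because both variables are nondecreasing functions of $a$ with range of length one. With \eqref{ward} we conclude that $c\ge0$ and
\[
\int c(s,t)p_z(s)\,ds\le\frac14+\frac1\kappa+\frac1{\sqrt{2\pi\kappa}}\le\frac b2 .
\]
Finally, $S(f)=nf(\infty)-\int f'h$, and $\N(I)$ is a difference of two values of $h$. This proves the first inequality in \eqref{cov}. Moreover,
\begin{equation}\label{varf}
\Var S(f)=-\int f'(t)\Cov\big(S(f),\N((-\infty,t])\big)dt\le b\,[f]_z^2 .
\end{equation}
The second derivative of $\log\E e^{tS(f)}$ is the variance of $S(f)$ for the weight $e^{tf}\mu$, to which \eqref{varf} also applies. Integrating twice gives the second inequality. \qed

\medskip
We also need a version for functions living on many scales. For a compactly supported Lipschitz function $F$ put
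\[
\|F\|=\sum_{k\in\Z}\operatorname*{ess\,sup}_{|y-k|\le1}\big(|F(y)|+|F'(y)|\big).
\]

\begin{lemma}\label{l:scales}
Let $f(x)=F(\log x)$ for $x>0$ and $f(x)=0$ otherwise, and let $v=b\|F\|\int|F'|$. Then $\log\E e^{t(S(f)-\E S(f))}\le Cvt^2$ for all real $t$. In particular, the second and fourth central moments of $S(f)$ are at most $Cv$ and $Cv^2$.
\end{lemma}

\begin{proof}
Write $f=\sum_kf_k$, where $f_k$ corresponds to $F(y)(1-|y-k|)_+$. Then $\sum_k[f_k]_{ie^k}\le C\|F\|$. So $|\Cov(S(f),\N(I))|\le Cb\|F\|$ for all intervals and all weights. The identity in \eqref{varf} gives $\Var S(f)\le Cv$, and we tilt as before.
\end{proof}

\section{Monotone statistics. Proof of Corollaries \ref{cor:log} and \ref{cor:log2}}\label{s:mon}

\begin{proposition}\label{p:mon}
If $f$ is monotone on the support of $\mu$, then $\Var S(f)\le\E S(f^2)$.
\end{proposition}

\begin{proof}
Assume that $f$ is increasing. We use induction on $n$, the case $n=0$ being trivial. For an atom $e$, let $\E^e$ denote expectation given that $e$ is occupied. The other particles then form a gas with weight $|x-e|^\beta\mu$. Put $\psi_e=\E^eS(f)-\E S(f)$.

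Let $l$ and $r$ be the smallest and largest atoms. Lemma \ref{l:fkg}(a) gives $\psi_l\le0\le\psi_r$. Lemma \ref{l:fkg}(b), applied to the weights $(x-l)^\beta\mu$ and $(r-x)^\beta\mu$, gives $\E^lS(f)-f(l)\ge\E^rS(f)-f(r)$. Therefore
\[
|\psi_l|+|\psi_r|\le f(r)-f(l)\le|f(l)|+|f(r)|,
\]
and we can choose $e\in\{l,r\}$ with $|\psi_e|\le|f(e)|$.

Fix $0<\eps<1$. Let $\pi_e$ be the probability that $e$ is occupied, and let $q=\min(\eps,\pi_e)$. If $e$ is occupied, mark it with probability $q/\pi_e$. Given a mark, the law is that of $\E^e$. Given no mark, it is the log-gas with the weight $\mu'$ obtained by multiplying $\mu\{e\}$ by $1-q/\pi_e$. Hence
\[
\Var_\mu S(f)=(1-q)\Var_{\mu'}S(f)+q\Var^eS(f)+\frac q{1-q}\psi_e^2 .
\]
By induction, $\Var^eS(f)\le\E^eS(f^2)-f(e)^2$. So the last two terms add up to at most $\frac q{1-\eps}\E^eS(f^2)$. It follows that
\[
D(\mu):=\Var_\mu S(f)-\frac{\E_\mu S(f^2)}{1-\eps}\qquad\text{satisfies}\qquad D(\mu)\le(1-q)D(\mu').
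\]
Repeat the construction with $\mu'$, and so on. Each step either has $q=\eps$ or removes an atom, and the latter happens finitely often. As $D\le n^2\max f^2$, we get $D(\mu)\le0$. Let $\eps\to0$.
\end{proof}

The indicator of an interval becomes monotone when one endpoint is sent to infinity. By approximation we obtain, for every weight and every interval,
\begin{equation}\label{pois}
\Var\N(I)\le\rho(I).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $I=(u,v]$ and pass to the variable $\xi=(x-u)/(v-x)$, which maps $I$ onto the positive half-line. Let
\begin{equation}\label{trap}
T_K(y)=\min\big(1,(K+1-|y|)_+\big),
\end{equation}
and let $f$ correspond to $T_K$ as in Lemma \ref{l:scales}, so that $\Var S(f)\le CbK$. We have $1_I=f+r_1+r_2$, where $r_1,r_2$ take values in $[0,1]$ and are supported in the two components of $I_K$. One of them is monotone in $\xi$, and the other is monotone in $1/\xi$. By Proposition \ref{p:mon}, $\Var S(r_1)+\Var S(r_2)\le\rho(I_K)$, which proves the first bound. For the second take $K=1$. If $I$ is empty then $S(f)=0$, whereas $\E S(f)\ge\rho(I\setminus I_1)$. Apply Lemma \ref{l:scales} and Chernoff's inequality.
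\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log2}]
Here $\mu$ is the given weight, normalised to have mass one. Put
\[
U=\sum_{j<k}\log\frac{(1+|x_j|)^2(1+|x_k|)^2}{|x_j-x_k|}.
\]
Each term is at least $\log(1+|x_j|)+\log(1+|x_k|)$, and also at least $-\log|x_j-x_k|$. We have
\[
Z_n\E e^{\beta U}=\Big(\int(1+|x|)^{2\beta(n-1)}d\mu\Big)^n=e^{o(n^3)},
\]
while $\log Z_n\ge-O(n^2)$ by Jensen's inequality. Thus $\E U=o(n^3)$.

Fix $\eps>0$. It follows that $\rho(\{|x|>e^{\eps n}\})=o(n)$. It also follows that $\E\binom{\N(B)}2=o(n^2)$, and so $\rho(B)=o(n)$, uniformly over intervals $B$ of length at most $e^{-\eps n}$. Use \eqref{pois} for the parts of $I$ outside $[-e^{\eps n},e^{\eps n}]$, and \eqref{log} with $K=2\eps n+1$ for the part inside. This gives $\Var\N(I)\le Cb\eps n+o(n)$ uniformly in $I$.
\end{proof}

\section{Number variance. Proof of Theorem \ref{thm:half} and Corollary \ref{cor:half}}\label{s:half}

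Call a bounded interval $J$ \emph{$K$-regular} if $\rho(J_K)\le2$. For such an interval, $\Var\N(J)\le CbK$ by \eqref{log}.

\subsection{Influence of the particles in an interval}

\begin{lemma}\label{l:cond}
Let $J$ be $K$-regular, let $\mathcal F_J$ be generated by the particles in $J$, and let $I$ be an interval disjoint from $J$. Then $\Var\E[\N(I)\mid\mathcal F_J]\le CbK$.
\end{lemma}

\begin{proof}
Let $J=(u,v]$ and apply the map $x\mapsto(x-u)/(x-v)$. Then $J$ becomes the negative half-line, and $I$ becomes an interval of the positive one. Take two independent copies of the gas, whose negative particles are at the points $-\xi_j$ and $-\xi_j'$. Put
\[
\omega=\sup_{s>0}\Big|\sum_j\frac s{s+\xi_j}-\sum_j\frac s{s+\xi'_j}\Big|,\qquad p=\lceil\omega\rceil .
\]
Given these points, the positive particles form two log-gases, with $n_1$ and $n_2$ particles. Their weights are $\prod_j(s+\xi_j)^\beta\nu$ and $\prod_j(s+\xi_j')^\beta\nu$ for a common measure $\nu$. Letting $s\to\infty$ shows that $|n_1-n_2|\le p$. We claim that
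\begin{equation}\label{maxp}
\E[\N((0,t])\mid\xi]\le\E[\N((0,t])\mid\xi']+p\qquad\text{for all }t>0 .
\end{equation}

This is clear if $n_1\le p$. Otherwise let $l=n_1-p$, so that $l\le n_2$. Condition on the $p$ smallest particles $s_i$ of the first gas and on the $n_2-l$ largest particles $s_i'$ of the second. Two gases with $l$ particles remain. The ratio of their weights is the $\beta$-th power of
\[
\frac{s^p\prod_j(s+\xi_j)}{\prod_j(s+\xi'_j)}\cdot\frac{\prod_i(1-s_i/s)_+}{\prod_i(s_i'-s)_+}.
\]
The first factor is nondecreasing in $s$ by the choice of $p$. In the second, the numerator is nondecreasing and the denominator is nonincreasing. So Lemma \ref{l:fkg}(b) applies, and the first of the remaining gases has on average no more particles in $(0,t]$ than the second. This proves \eqref{maxp}.

By symmetry, the two conditional expectations of $\N(I)$ differ by at most $2(\omega+1)$. It remains to show that $\E\omega^2\le CbK$.

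The points with $|\log\xi_j|>K$ come from $J_K$. By \eqref{pois} their number has second moment at most $8$. Hence it suffices to bound $\E\sup_rD(r)^2$, where
\[
D(r)=\sum_jF_r(\log\xi_j)-\sum_jF_r(\log\xi_j'),\qquad F_r(y)=\frac{T_K(y)}{1+e^{y-r}} .
\]
We have $\int|F_r'|\le3$ and $\|\partial_rF_r\|\le Ce^{-(|r|-K)_+}$. Let $\tau(r)=\int_{-\infty}^re^{-(|t|-K)_+}dt$, which takes values in $[0,2K+2]$. By Lemma \ref{l:scales},
\[
\E\big(D(r)-D(r')\big)^4\le Cb^2\big(\tau(r)-\tau(r')\big)^2 .
\]
Divide the range of $\tau$ into $2^j$ equal parts. The largest of the corresponding increments of $D$ has $L^4$ norm at most $C\sqrt{bK}\,2^{-j/4}$. Since $D$ is continuous and $D(-\infty)=0$, summing over $j$ gives $\|\sup_r|D(r)|\|_4\le C\sqrt{bK}$.
\end{proof}

\subsection{Annuli}

\begin{lemma}\label{l:ann}
Let $J'\subset J$ be $K$-regular intervals. We allow $J'$ to be a single point which is not an atom. Let $I^-$ and $I^+$ be the left and right components of $J\setminus J'$. Then
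\[
\Var\N(I^-)+\Var\N(I^+)\le\tfrac12\rho(J\setminus J')+CbK .
\]
\end{lemma}

\begin{proof}
Put $f=1_{I^+}-1_{I^-}$. The left hand side equals
\[
\tfrac12\Var\big(\N(J)-\N(J')\big)+\tfrac12\Var\E[S(f)\mid\mathcal F_{J'}]+\tfrac12\E\Var\big(S(f)\mid\mathcal F_{J'}\big).
\]
The first two terms are at most $CbK$, by \eqref{log} and Lemma \ref{l:cond}. For the third, send a point of $J'$ to infinity. Going around the complement of $J'$, the function $f$ takes the values $1,0,-1$ in this order, so it becomes monotone. Proposition \ref{p:mon} gives $\Var(S(f)\mid\mathcal F_{J'})\le\E[\N(J\setminus J')\mid\mathcal F_{J'}]$.
\end{proof}

\subsection{Decomposition of the line}

We now prove \eqref{half}. Let $G_j=(a_{j-1},a_j]$, define integers $k_j$ by $2^{k_j+2}\le|G_j|<2^{k_j+3}$, and consider scales $k\le\max_jk_j$. Removing the gaps $G_j$ with $k_j\ge k$ splits $\{a_0,\dots,a_M\}$ into groups of consecutive points, which we call \emph{$k$-clusters}. To a $k$-cluster $A$ attach the two windows
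\[
W^-(A,k)=\min A-(2^k,2^{k+1}),\qquad W^+(A,k)=\max A+(2^k,2^{k+1}).
\]
All windows are disjoint and lie in $(a_0-d,a_M+d]$, so their masses add up to at most $m$.

Divide each window $W=W^\pm(A,k)$ into $\lfloor\rho(W)\rfloor+1$ equal intervals. One of them has mass at most $1$. In its middle half choose a point $e^\pm(A,k)$ which is not an atom. Then
\begin{equation}\label{good}
\rho\Big(\Big\{x:\ |x-e^\pm(A,k)|<\frac{2^{k-2}}{1+\rho(W)}\Big\}\Big)\le1 .
\end{equation}
The point $e^-(A,k)$ depends only on $\min A$ and $k$, and similarly for $e^+$. So $e^\pm(A,k')$ is also defined for all $k'<k$. Let $J(A,k)$ be the interval with endpoints $e^\pm(A,k)$.

Call the two components of $J(A,k)\setminus J(A,k-1)$ the \emph{sides} of the pair $(A,k)$. All sides are disjoint. Each gap $G_j$ is tiled by sides, together with one \emph{central} interval whose endpoints lie in windows of scale $k_j$.

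Call $(A,k)$ \emph{thick} if $\diam A\ge2^k$, and \emph{thin} otherwise. The number of thick pairs is at most
\[
\sum_{(A,k)}2^{-k}\diam A\le\sum_j|G_j|\sum_{k>k_j}2^{-k}<8M .
\]
Any two clusters are nested or disjoint, so at most $2M+1$ different sets occur as clusters. For a fixed set $A$, the scales at which it is a thin cluster form a range $k'\le k\le k''$, possibly empty, with $k'=-\infty$ if $A$ is a point. Merge the corresponding sides into the annulus
\[
J(A,k'')\setminus J(A,k'-1),\qquad\text{where }J(A,-\infty)=A .
\]
These annuli are disjoint and have total mass at most $m$.

Each $G_j$ is now a finite union of consecutive intervals. Each of these is a central interval, a side of a thick pair, or a component of an annulus. By Lemma \ref{l:fkg}(c), the left hand side of \eqref{half} is at most the sum of the variances of their counts.

Let $\mathcal J$ consist of the central intervals, the sides of thick pairs, and the intervals $J(A,k'')$ and $J(A,k'-1)$ other than points. Then $\#\mathcal J\le23M$, and each window contains an endpoint of at most two members of $\mathcal J$. For each $J\in\mathcal J$ there is $k$ such that $|J|\le2^{k+3}$ and the endpoints of $J$ lie in windows $W,W'$ of scale $k$ or $k-1$. By \eqref{good}, $J$ is $K_J$-regular with
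\[
K_J=\log\big(64(1+\rho(W)+\rho(W'))\big).
\]
Concavity of the logarithm gives $\sum_{J\in\mathcal J}K_J\le CM\log(2+m/M)$. Apply \eqref{log} to the central intervals and the thick sides, and Lemma \ref{l:ann} to the annuli. The total is at most $m/2+Cb\sum_JK_J$. This proves Theorem \ref{thm:half}. \qed

\begin{proof}[Proof of Corollary \ref{cor:half}]
We have
\[
n\Sigma^2(L)=\int_0^L\sum_{j\ge1:\ u+jL<n}\Var\widehat\N\big((u+(j-1)L,u+jL]\big)\,du .
\]
Theorem \ref{thm:half} applies to each sum with $m\le n$ and $M\le n/L$. Its right hand side increases in both $m$ and $M$, and \eqref{sigma} follows.

Let $N_L$ be the number of points in $(0,L]$ for a Poisson limit of the kind described. By Fatou's lemma, $\E(N_L-L)^2\le L/2+Cb\log(2+L)$. But a Poisson variable of any mean satisfies $\E(N_L-L)^2\ge L-\frac14$. This is a contradiction for large $L$.
\end{proof}

\section{The moment problem. Proof of Theorem \ref{thm:moment}}\label{s:moment}

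In this section $\mu$ is a probability measure without atoms and with all moments finite. Constants may depend on $\mu$ and $\beta$, but not on $n$ or on the polynomials involved. The following facts belong to the classical theory of weighted approximation \cite{Ak,Ko}. We include a proof valid for all $\beta>0$.

\begin{lemma}\label{l:riesz}
If $M_\mu(z_0)<\infty$ for some $z_0$ with $\operatorname{Im}z_0>0$, then $M_\mu$ is locally bounded on $\mathbb C$. Moreover, $\mu$ is $\beta$-indeterminate if and only if $(1+x^2)^s\mu$ is, for any real $s$.
\end{lemma}

\begin{proof}
Let $\int|Q|^\beta d\mu\le1$. Write $1+|Q|^2=|R|^2$ on $\R$, where the polynomial $R$ has all its zeros in the lower half-plane. Then $\int|R|^\beta d\mu\le C$, and so
\begin{equation}\label{logint}
\int\log_+|Q|\,p_{z_0}\le\int\log|R|\,p_{z_0}=\log|R(z_0)|\le C .
\end{equation}
For $\operatorname{Im}z>0$, both $\log|Q(z)|$ and $\log|Q(\bar z)|$ are at most $\int\log_+|Q|\,p_z$. The area integral of $p_z(t)$ over a bounded set of $z$ is at most $Cp_{z_0}(t)$. The sub-mean value inequality for $\log|Q|$ on unit discs now proves the first claim.

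Increasing a measure preserves indeterminacy. For the second claim it therefore suffices to show that $\mu$ is indeterminate if $\nu=(1+|x|)^\beta\mu$ is. Fix a compact interval $B$ with $\mu(B)>0$, and let $\int|Q|^\beta d\mu\le1$. Choose $a\in B$ with $|Q(a)|^\beta\le1/\mu(B)$, and put $Q_1=(Q-Q(a))/(x-a)$. Then $\int|x-a|^\beta|Q_1|^\beta d\mu\le C$. By local boundedness of $M_\nu$, for $0<\delta<1$,
\[
\int|Q_1|^\beta d\nu\le C_\delta+C\nu([a-\delta,a+\delta])\int|Q_1|^\beta d\nu .
\]
Since $\nu$ has no atoms, the last term can be absorbed for small $\delta$, uniformly in $a\in B$. Hence $Q_1(i)$ is bounded, and so is $Q(i)$.
\end{proof}

Let $\ell_j(z)=\prod_{k\ne j}(z-x_k)/(x_j-x_k)$ be the Lagrange polynomials of the gas, and put
\[
r_n(z)=\frac n{Z_n}\int\prod_{j<n}|z-x_j|^\beta\prod_{j<k<n}|x_j-x_k|^\beta\prod_{j<n}d\mu(x_j),\qquad z\in\mathbb C .
\]
On $\R$ this is the density $d\rho/d\mu$. Cancelling the denominator of $\ell_j$ against the Vandermonde factor gives, for $\psi\ge0$,
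\begin{equation}\label{swap}
\E\sum_j\psi(x_j)|\ell_j(z)|^\beta=r_n(z)\int\psi\,d\mu .
\end{equation}
Identities of this kind were used by Ameur \cite{Am}.

Let $T=\sum_j(1+x_j^2)^{-1}$, $t_n=\E T$ and $\phi(x)=(1+x^2)^\beta$. If $\deg Q<n$, then some term of $Q(z)=\sum_jQ(x_j)\ell_j(z)$ has modulus at least $|Q(z)|/(T(1+x_j^2))$. Therefore
\begin{equation}\label{lag}
|Q(z)|^\beta\le T^\beta\sum_j\phi(x_j)|Q(x_j)|^\beta|\ell_j(z)|^\beta .
\end{equation}

\subsection{The indeterminate case}

Let $\mu'=\mu/(1+x^2)$, so that $M_{\mu'}$ is locally bounded by Lemma \ref{l:riesz}. Using \eqref{swap} twice with $\psi=1$, we get
\begin{equation}\label{up}
r_n(z)\le M_{\mu'}(z)\,\E\sum_j\int|\ell_j|^\beta d\mu'=M_{\mu'}(z)\,t_n .
\end{equation}
Since $\sqrt{1+3s}\ge2^s$ on $[0,1]$, we have $|\ell_j(2i)|\ge2^{T-1}|\ell_j(i)|$. Apply \eqref{lag} with $Q=1$ and $z=i$, then \eqref{swap} and Jensen's inequality:
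\[
\big(2^{t_n-1}/t_n\big)^\beta\le\E\big(2^{T-1}/T\big)^\beta\le r_n(2i)\int\phi\,d\mu\le Ct_n .
\]
So $t_n$ is bounded, and \eqref{up} is the required upper bound. In the same way, $r_n(z)\int\phi\,d\mu\ge\E T^{-\beta}\ge t_n^{-\beta}$ for all $z$. This proves (a).

\subsection{The determinate case}

Suppose that $\mu(I)>0$ and that $\N(I)$ does not tend to infinity in probability. We show that $\mu$ is $\beta$-indeterminate.

Choose a bounded interval $I'$ with $\mu(I')>0$ and a compactly supported Lipschitz function with $1_{I'}\le f\le1_I$. The variance of $S(f)$ is bounded by \eqref{varf}. Hence $\rho(I')\le\E S(f)\le C$ along a subsequence. Divide $I'$ into sufficiently many intervals of positive $\mu$-measure. Along a further subsequence, a fixed one of them, $B$, has $\rho(B)\le\frac12$. The event $\Omega$ that $B$ is empty then has probability at least $\frac12$.

Let $B'$ be a compact interval in the interior of $B$ with $\mu(B')>0$, at distance $2\delta$ from the complement of $B$. Choose $y=y_n\in B'$ with $r_n(y)\le1/\mu(B')$. We may assume that $y_n\to y_\infty$. On $\Omega$ we have $|x_k-y|\ge2\delta$, and $(x_k-y)^2$ is comparable to $1+x_k^2$. So, with $P(x)=\prod_k(x-x_k)$ and some $c>0$,
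\[
\frac{|P(y-\delta)P(y+\delta)|}{P(y)^2}=\prod_k\Big(1-\frac{\delta^2}{(x_k-y)^2}\Big)\le e^{-2cT}.
\]
Thus, for one choice of sign, $|\ell_j(y\pm\delta)|\le2e^{-cT}|\ell_j(y)|$ for all $j$. Apply \eqref{lag} with $Q=1$ and $z=y\pm\delta$, and then \eqref{swap} at $y$:
\[
\E\Big[1_\Omega\big(e^{cT}/2T\big)^\beta\Big]\le r_n(y)\int\phi\,d\mu\le C .
\]

Hence there is a constant $T_0$ such that $\Omega\cap\{T\le T_0\}$ has probability at least $\frac14$. On this event $|\ell_j(y+i)|\le C|\ell_j(y)|$. Now \eqref{lag} at $z=y+i$ and \eqref{swap} at $y$ give
\[
|Q(y_n+i)|^\beta\le C\int|Q|^\beta\phi\,d\mu,\qquad\deg Q<n .
\]
Letting $n\to\infty$ yields $M_{\phi\mu}(y_\infty+i)<\infty$. By Lemma \ref{l:riesz}, $\mu$ is $\beta$-indeterminate. This proves (b).

\subsection{The Freud weight}

If $\alpha<1$, then $\int|x|^\alpha p_i<\infty$, and Jensen's inequality gives
\[
\beta\log|Q(i)|\le\log\int|Q|^\beta e^{-|x|^\alpha}p_i+\int|x|^\alpha p_i .
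\]
So $M_\mu(i)<\infty$. If $\alpha\ge1$, the Taylor polynomials $Q_k$ of $\cosh(x/2\beta)$ are bounded in $L^\beta(\mu)$. On the other hand, $\int\log Q_k\,p_i\to\infty$ by monotone convergence. Thus \eqref{logint} fails and $M_\mu(i)=\infty$. \qed

\section{Small exponents. Proof of Theorem \ref{thm:freud}}\label{s:freud}

\subsection{Fixed $n$}

Order the particles by modulus, and put $y_k=|x_k|^\alpha$ and $\epsilon_k=\sgn x_k$. Take as reference law that of independent fair signs and independent Gamma variables of shapes $(1+\beta(k-1))/\alpha$. The density of \eqref{gas} with respect to it is proportional to
\[
1_{y_1<\dots<y_n}\prod_{j<k}\big|1-\epsilon_j\epsilon_k(y_j/y_k)^{1/\alpha}\big|^\beta .
\]
This is bounded. It tends to $1$ in probability, because $\alpha y_k\to1+\beta(k-1)$ under the reference law. So the total variation distance between the two laws tends to zero.

If $\Gamma_k$ is the distribution function of the $k$-th Gamma variable, the shifted unfolded position of $x_k$ is therefore $\epsilon_k(k-1+\Gamma_k(y_k))/2+o(1)$ in probability. This gives $\Xi_0$. An interval of length $L$ on one side of the origin contains at least $2L-2$ cells of length $\frac12$, which are occupied independently with probability $\frac12$. The lower bound on $\Sigma^2$ follows.

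\subsection{A bound on the kernel}

From now on $\beta=2$. Let $e_j$ be the function $x^je^{-|x|^\alpha/2}$ normalised in $L^2(\R)$. The gas is the determinantal process of the projection $K_\alpha$ onto the closed span of the $e_j$ with $j<n$.

\begin{lemma}\label{l:frame}
For $\alpha<1$, we have $K_\alpha\le2\sum_j\lambda_j\,e_j\otimes e_j$ as quadratic forms, where $\lambda_j=\cos(\pi\alpha/2)^{-(2j+1)/\alpha}$.
\end{lemma}

\begin{proof}
Write a finite sum $\sum c_je_j$ as $Qe^{-|x|^\alpha/2}$. In the upper half-plane let
\[
\Phi(z)=Q(z)\exp\Big(-\frac{(-iz)^\alpha}{2\cos(\pi\alpha/2)}\Big).
\]
The function $|e^{w/2}\Phi(e^w)|^2$ is subharmonic in the strip $0<\operatorname{Im}w<\pi$ and decays exponentially at both ends. Hence $\int_0^\infty|\Phi(re^{i\theta})|^2dr$ is convex in $\theta\in[0,\pi]$. On $\R$ we have $|\Phi|=|Q|e^{-|x|^\alpha/2}$. Treating the lower half-plane in the same way, we get for all $\theta$
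\[
\int_0^\infty|Q(re^{i\theta})|^2e^{-r^\alpha/\cos(\pi\alpha/2)}dr\le\Big\|\sum c_je_j\Big\|^2 .
\]
The average of the left hand side over $\theta$ is $\frac12\sum|c_j|^2/\lambda_j$. The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

Transfer everything unitarily to the coordinates $s=\frac\alpha2|x|^\alpha-k-\frac12$, $\epsilon=\sgn x$. Multiply also by $\epsilon^k$, which does not change the process. Then $e_{k+j}$ becomes $\phi_j^\alpha=\epsilon^j\sqrt{\gamma_j(s)/2}$. Here $\gamma_j$ is the density of $\frac\alpha2Y-k-\frac12$, where $Y$ is a Gamma variable of shape $a=(2k+2j+1)/\alpha$. It has mean $j$ and variance $\frac\alpha2(k+j+\frac12)$.

By Chernoff's inequality, either tail of $Y$ beyond a point $y$ has probability at most $\exp(-(y-a)^2/2\max(a,y))$. So for $B\subset\{|s|\le R\}$, $|j|\ge2R$ and small $\alpha$,
\begin{equation}\label{tail}
\lambda_{k+j}\|1_B\phi_j^\alpha\|^2\le\exp\Big(Cv_j-\frac{j^2}{4v_j}\Big),\qquad v_j=\alpha(k+|j|+1).
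\end{equation}
If $k\alpha$ is bounded, this is at most $e^{-|j|}$ for large $|j|$, uniformly in small $\alpha$.

\subsection{The limit at the origin}

Take $k=0$. Fix an integer $R$, and let $B$ be the union of the cells $B_j=\{|s-j|<\frac12\}$, $0\le j<R$. Let $\Pi$ be the projection onto the span of the functions $1_{B_j}\phi_j^\alpha$. Since $\|\phi^\alpha_j-1_{B_j}\phi_j^\alpha\|\to0$, we have $\|(1-K_\alpha)\Pi\|\to0$. By Lemma \ref{l:frame} and \eqref{tail},
\[
\Tr\,(1_B-\Pi)K_\alpha(1_B-\Pi)\le2\sum_j\lambda_j\|(1_B-\Pi)\phi_j^\alpha\|^2\to0 .
\]
Thus $1_BK_\alpha1_B-\Pi\to0$ in trace norm.

The joint generating functions of counts are Fredholm determinants \cite{So}. So those of the two processes differ by $o(1)$, uniformly in the choice of subsets of $B$, and the same holds for the mean counts. The process of $\Pi$ has one independent point in each cell, with a symmetric continuous law. After unfolding it consists of the first $R$ points of $\Xi_0$. This completes the proof of (a).

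\subsection{The crossover}

Let $k\alpha\to\sigma$. By Stirling's formula and Scheff\'e's lemma, $\phi_j^\alpha\to\phi_j$ in $L^2$ for each $j$. Also $\lambda_{k+j}\to\lambda:=e^{\pi^2\sigma/4}$. Let $K$ be the projection defining $\Xi_\sigma$. Clearly $K_\alpha\psi\to\psi$ for $\psi$ in the range of $K$.

For compactly supported $\psi$, Lemma \ref{l:frame} and \eqref{tail} give
\[
\limsup\|K_\alpha\psi\|^2\le2\lambda\sum_j|\langle\phi_j,\psi\rangle|^2\le C_\sigma\|K\psi\|^2,
\]
because the Gram matrix of the $\phi_j$ is bounded. The outer inequality extends to all $\psi$ by density, so $K_\alpha\to K$ strongly.

For bounded $B$, the positive operators $1_BK_\alpha1_B$ are dominated by $2\sum_j\lambda_{k+j}(1_B\phi_j^\alpha)\otimes(1_B\phi_j^\alpha)$, which converges in trace norm by \eqref{tail}. Their traces are therefore uniformly small off a suitable finite-dimensional subspace. Hence $1_BK_\alpha1_B\to1_BK1_B$ in trace norm, and the processes converge.

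It remains to compute the variance. The matrices $\langle\phi_j,\phi_l\rangle$ and $\langle\phi_j,\epsilon\phi_l\rangle$ are Laurent matrices with symbols $\vartheta_3$ and $\vartheta_2$. By Poisson summation, $\vartheta_3\pm\vartheta_2$ are $2\pi$-periodised Gaussians of variance $1/2\sigma$, centred at $0$ and $\pi$. In particular $|\vartheta_2|<\vartheta_3$.

The inverse square root of the Gram matrix has an analytic symbol, so its entries decay exponentially. Applying it to the $\phi_j$ gives an orthonormal basis, whose $j$-th element is exponentially localised near $s=j$. In this basis, let $\mathsf T$ be the matrix of the indicator of $(0,2L]\times\{1\}$. Up to a matrix whose entries have bounded absolute sum, $\mathsf T$ is the Toeplitz matrix of size $\lfloor2L\rfloor$ with symbol $\frac12(1+\vartheta_2/\vartheta_3)$. Since $\vartheta_2/\vartheta_3$ changes sign under $\theta\mapsto\theta+\pi$, the mean and variance of the count are
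\[
\Tr\mathsf T=L+O(1),\qquad\Tr(\mathsf T-\mathsf T^2)=\chi(\sigma)L+O(1).
\]
Finally, $\vartheta_2\not\equiv0$, so $0<\chi<\frac12$. The ratio $|\vartheta_2/\vartheta_3|$ tends to $0$ as $\sigma\to0$, and to $1$ almost everywhere as $\sigma\to\infty$. This gives the two limits of $\chi$. \qed

\end{document}
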